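# The $L$-loop scalar integral $A_L(m^2)$ and the limit of closed forms in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-loop tadpole $A(m^2)$ is a Gamma function of the dimension $D$, up to elementary factors. We determine how far such an evaluation extends to the equal-mass $L$-loop tadpole with two vertices, $A_L(m^2)$. As the main result, we prove that $A_L$ is algebraic over the field generated by Gamma functions, exponentials, periodic functions and nested hypergeometric sums in $D$ if and only if $L\le3$. For every $L\ge4$ its $\lfloor L/2\rfloor$ master integrals are algebraically independent over that field. One closed form survives at all loop orders: the Broadhurst–Mellit determinant extends from $D=2$ to every complex $D$ as a product of Gamma functions. We show that this is the only algebraic relation among its entries.

*Keywords:* dimensional regularization, vacuum integrals, Bessel moments, difference Galois theory.

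## I. Introduction

Massive vacuum integrals enter radiative corrections through renormalization constants and large-mass expansions. A formula valid for all $D$ gives their expansion in the regulator to any order. The simplest case is

$$A(m^2)=\int\frac{d^Dp}{p^2+m^2}=\pi^{D/2}m^{D-2}\,\Gamma(1-D/2),$$

which García-Aguilar and Gómez-Izquierdo derived with the residue theorem, suggesting an extension to diagrams with more propagators [1].

At higher loop order, formulas for general $D$ are usually obtained from Tarasov's dimensional recurrences [2]. When these are triangular, Lee's method solves them in Gamma functions, periodic functions and nested sums [3]. For the equal-mass tadpole with two vertices, or watermelon, formulas are known at two and three loops [4]. At four loops Lee and Mingulov solved a second-order recurrence by series with recursively defined coefficients [5]. For general masses there are Lauricella series [6], and Lee and Pomeransky derived recurrences and bilinear relations at all loop orders [7].

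In $D=2$ the watermelon is a Bessel moment. Broadhurst and Mellit conjectured the values of two families of determinants of such moments [8]. Zhou proved these formulas [9], Fresán, Sabbah and Yu treated the moments cohomologically [10], and Chuang and Yu obtained the analogues for even moments [11]. These evaluations concern Bessel functions of order zero.

The purpose of this work is to decide, at every loop order, whether a closed form in $D$ exists. Put $\mu=1-D/2$. Let $\mathcal F$ be the field generated by the components of all solutions, meromorphic on $\mathbb C$, of all systems

$$y(\mu+h)=B(\mu)\,y(\mu),$$

where $h$ is a positive integer and $B$ is an invertible *triangular* matrix of rational functions. This field contains the rational functions, the exponentials, all $\Gamma(q\mu+b)$ with $q$ rational, all meromorphic functions with an integer period, and nested sums of hypergeometric terms as in [3].

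We prove that for $L\ge4$ the master integrals of the watermelon are algebraically independent over $\mathcal F$ (Theorem 2). The proof uses an explicit $D$-dimensional Broadhurst–Mellit formula (Theorem 1). To our knowledge both statements are new. That determinants of this kind are Gamma products is a known general principle [12]; what we need from Theorem 1 is the exact factorization.

Sec. II reduces the integral to one dimension, and Sec. III evaluates the determinant. Sec. IV proves, by means of residues, that the dimensional recurrence is irreducible. Sec. V deduces the independence, and Sec. VI gives the conclusions. Two appendices contain the changes of variable and an arithmetic argument.

## II. The integral $A_L(m^2)$

With Euclidean momenta, define

$$A_L(m^2)=\int\frac{d^Dp_1\cdots d^Dp_L}{(p_1^2+m^2)\cdots(p_L^2+m^2)\,\big((p_1+\dots+p_L)^2+m^2\big)}.$$

In particular $A_1=\mu A/m^2$. Throughout we write

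$$n=L+1,\quad N=L-1,\quad r=\lfloor L/2\rfloor,\quad R=r+1,\quad d_a=n-2a,\quad \theta=x\frac{d}{dx},$$

and we set $\eta=1$ for even $n$ and $\eta=0$ for odd $n$.

For $m=1$ the propagator in position space is $(2\pi)^{-D/2}x^\mu K_\mu(x)$. Introduce the moments

$$M_a(s)=\int_0^\infty x^{s-1}I_\mu^aK_\mu^{n-a}\,dx\qquad(0\le a\le r),$$

and put $s_j=2+2j+N\mu$ and $V_j(\mu)=M_0(s_j)$. Spherical coordinates give the standard representation [13]

$$A_L(m^2)=(2\pi)^{ND/2}\,\frac{2\pi^{D/2}}{\Gamma(D/2)}\,m^{LD-2n}\,V_0(\mu).\tag{1}$$

Up to elementary and Gamma factors, $V_j$ is the $j$th Taylor coefficient of the $L$-loop sunrise at zero momentum. We take $V_0,\dots,V_{r-1}$ as master integrals.

The analytic continuation can be made explicit. We have

$$K_\mu=c\,(I_{-\mu}-I_\mu),\qquad c=\frac{\pi}{2\sin\pi\mu}.$$

The product $I_\mu^bI_{-\mu}^{n-b}$ is $x^{(2b-n)\mu}$ times a series in $x^2$ whose coefficients are entire in $\mu$. Termwise integration over $(0,1)$ produces the denominators $s+2l+(2b-n)\mu$, with $l\ge0$. At $s=s_j$ they equal

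$$2\,[\,1+j+l+(b-1)\mu\,].\tag{2}$$

The part of $M_a$ coming from $(1,\infty)$ is entire.

The term $b=1$ is exceptional, since (2) then does not depend on $\mu$. Its leading coefficient is

$$\tau=\frac{2^{N\mu}}{\Gamma(1+\mu)\Gamma(1-\mu)^L},\qquad\text{so that}\qquad c^L\tau=\frac{2^{N\mu-L}\,\Gamma(\mu)^L}{\Gamma(1+\mu)}.\tag{3}$$

This term is absent from the $r$ combinations

$$g_1=I_\mu K_\mu^{L}+\frac{K_\mu^n}{nc},\qquad g_a=I_\mu^aK_\mu^{n-a}\quad(2\le a\le r).$$

For $L\ge2$ they define the $r\times r$ matrix

$$W_{ja}(\mu)=\int_0^\infty x^{s_j-1}g_a\,dx\qquad(0\le j<r,\ 1\le a\le r).$$

Since $1/c$ vanishes at $\mu=0$, the matrix $W(0)$ is the transpose of the Broadhurst–Mellit matrix.

## III. The determinant by means of Gamma functions

We first evaluate $\Delta(s)=\det[M_a(s+2j)]_{0\le j,a\le r}$, with $s$ independent of $\mu$.

Following [14], set $\mathcal L_0=1$, $\mathcal L_1=\theta$ and

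$$\mathcal L_{k+1}=\theta\mathcal L_k-k(n+1-k)(x^2+\mu^2)\mathcal L_{k-1}.$$

If $\theta^2u=(x^2+\mu^2)u$, induction gives

$$\mathcal L_ku^n=n(n-1)\cdots(n-k+1)\,u^{n-k}(\theta u)^k.\tag{4}$$

Hence $\mathcal L_{n+1}=\sum_{l=0}^Rx^{2l}P_l(\theta)$ annihilates every product of $n$ solutions. Here $\deg P_l\le n+1-2l$, and

$$P_0=\prod_{b=0}^n\big(\theta-(2b-n)\mu\big),\qquad P_R=(-1)^R(n!!)^2\,(\theta+n/2)^\eta.\tag{5}$$

The first formula follows from the exponents at $x=0$. The part of top degree in $(x,\theta)$ obeys the same recursion as $P_0$, with $x$ in place of $\mu$, and this gives the leading coefficient of $P_R$. For even $n$ the root of $P_R$ is fixed by the solution $(I_\mu K_\mu)^{n/2}\sim(2x)^{-n/2}$.

Integration by parts gives $\sum_lP_l(-s-2l)M_a(s+2l)=0$, and therefore

$$\frac{\Delta(s+2)}{\Delta(s)}=\frac{(-1)^RP_0(-s)}{P_R(-s-2R)}=\frac{\prod_{b=0}^n\big(s+(2b-n)\mu\big)}{(n!!)^2\,(s+n/2)^\eta}.$$

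It follows that

$$\Delta(s)=C_n\left(\frac{2^R}{n!!}\right)^{s}\frac{\prod_{b=0}^n\Gamma\big(s/2+(b-n/2)\mu\big)}{\Gamma(s/2+n/4)^\eta},\tag{6}$$

where $C_n$ has period 2 in $s$.

To find $C_n$, let $s\to+\infty$. The behaviour of the Bessel functions at infinity gives

$$M_a(s)\sim2^{-n/2}\pi^{d_a/2}\,d_a^{\,n/2-s}\,\Gamma(s-n/2).$$

Since $\prod d_a=n!!$ and $\sum d_a=R(n-r)$,

$$\Delta(s)\sim2^{-nR/2}\pi^{R(n-r)/2}(n!!)^{n/2-s}\det[d_a^{-2j}]\prod_{j=0}^r\Gamma(s+2j-n/2).$$

By the duplication formula, the last product is $2^{R(s+R-2-n/2)}\pi^{-R/2}$ times $2R$ factors $\Gamma(s/2+\alpha)$ whose shifts $\alpha$ add up to $-\eta n/4$. The Gamma quotient in (6) has the same net number of factors and the same total shift, so the two are asymptotically equal. Thus the periodic factor has a limit, and it is the constant

$$C_n=2^{R(R-n-2)}\pi^{R(n-R)/2}(n!!)^{n/2}\prod_{0\le a<b\le r}\big(d_b^{-2}-d_a^{-2}\big).\tag{7}$$

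For $n=s=2$, Eqs. (1) and (6) give $A_1=\pi^{D/2}m^{D-4}\Gamma(1+\mu)$, which is the result of [1]. For $\mu=0$ and $s=1$, Eq. (6) evaluates the determinants of [11].

From now on let $L\ge2$. For irrational $\mu$, we take the residue of (6) at $s=N\mu$. Replacing the integrand $K_\mu^n$ of column $a=0$ by $g_1$ divides the determinant by $nc$. After this replacement only the entry $(j,a)=(0,1)$ has a pole, with residue $c^L\tau$ and cofactor $-\det W$. On the right of (6) the pole comes from $b=1$. Hence

$$-nc^{L+1}\tau\det W=2C_n\left(\frac{2^R}{n!!}\right)^{N\mu}\frac{\Gamma(-\mu)\prod_{i=1}^L\Gamma(i\mu)}{\Gamma(n/4+N\mu/2)^\eta}.$$

Using (3) and $\Gamma(-\mu)\Gamma(1+\mu)=-2c$, we obtain the first result.

**Theorem 1.** *For every $L\ge2$, as meromorphic functions of $\mu=1-D/2$,*

$$\det W=\frac{2^{n+1}C_n}{n!\;\Gamma(n/4+N\mu/2)^\eta}\left(\frac{2^r}{n!!}\right)^{N\mu}\prod_{i=2}^L\frac{\Gamma(1+i\mu)}{\Gamma(1+\mu)}.\tag{8}$$

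At four loops, for example,

$$\det W=\frac{2\pi^3}{\sqrt{3^35^5}}\left(\frac4{15}\right)^{3\mu}\frac{\Gamma(1+2\mu)\Gamma(1+3\mu)\Gamma(1+4\mu)}{\Gamma(1+\mu)^3}.$$

## IV. The dimensional recurrence by means of residues

### A. The recurrence

Let $\mathbb K=\mathbb C(\mu)$. The integrands form the free $\mathbb K[x^2,x^{-2}]$-module $E$ with basis $x^{N\mu}u^{n-i}v^i$, $0\le i\le n$. The derivation $\theta$ acts on it through $\theta u=v$ and $\theta v=(x^2+\mu^2)u$. Put $e_j=x^{s_j}u^n$ for $j\in\mathbb Z$.

Over $\mathbb K[[x^2]]$ there are linear forms $u_\pm=v\pm\mu u+O(x^2)$ with $\theta u_\pm=\pm\mu u_\pm$. The elements $\varepsilon_b=x^{N\mu}u_+^bu_-^{n-b}$ form a basis of $E\otimes\mathbb K((x^2))$, and

$$\theta(x^{2l}\varepsilon_b)=2\,[\,l+(b-1)\mu\,]\,x^{2l}\varepsilon_b.\tag{9}$$

So an integrand has a formal primitive at $0$ exactly when its coefficient of $x^0\varepsilon_1$ vanishes. Let $E_0\subset E$ be the subspace of such integrands, and put

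$$\mathcal M=E_0/\theta E.$$

We have $e_j\in E_0$ for $j\ge0$, whereas $e_{-1}\notin E_0$.

By (4), the $e_j$ span $E/\theta E$ and satisfy $\sum_lP_l(-s_{j+l})\,e_{j+l}=0$ there. By (5), the last coefficient of this relation is never zero, and the first is zero only for $j=-1$. Hence $e_{-1},\dots,e_{r-1}$ span $E/\theta E$, and $e_0,\dots,e_{r-1}$ span $\mathcal M$.

Let $f$ be a linear combination of products of $n$ Bessel solutions. Define $e(f)$ by substituting $u=w$, $v=\theta w$ when $f=w^n$, and extending linearly. Let $\langle e|f\rangle$ be the finite part at $0$ of $\int_0^\infty e(f)\,dx/x$, for generic $\mu$.

Then $\langle\theta e|f\rangle$ is minus the constant term of $e(f)$ at $0$, to which only $b=1$ contributes. It vanishes for $f=g_a$, and for $f=K_\mu^n$ it is a rational multiple of

$$T=c^n\tau.$$

Each $g_a$ is therefore a linear functional on $\mathcal M$, with $\langle e_j|g_a\rangle=W_{ja}$. Since $\det W\ne0$, the elements $e_0,\dots,e_{r-1}$ are a basis of $\mathcal M$.

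The shift $D\to D-2$ is the automorphism $\sigma$ of $E$ given by

$$\mu\mapsto\mu+1,\qquad u\mapsto\frac{\mu u-v}{x},\qquad v\mapsto\frac{(\mu+1)v-(x^2+\mu^2+\mu)u}{x}.\tag{10}$$

The substitution in $(u,v)$ has determinant $-1$. The map $\sigma$ commutes with $\theta$, so it acts on $\mathcal M$. The operator $(\mu-\theta)/x$ sends $K_\mu$ to $K_{\mu+1}$ and $I_\mu$ to $-I_{\mu+1}$, and $c(\mu+1)=-c(\mu)$. With $V=(V_0,\dots,V_{r-1})^{\mathsf T}$ we obtain

$$W(\mu+1)=\mathsf A(\mu)\,W(\mu)\operatorname{diag}\big((-1)^a\big),\qquad V(\mu+1)=\mathsf A(\mu)V(\mu)+\mathsf b(\mu)T(\mu).\tag{11}$$

Here $\mathsf A\in GL_r(\mathbb K)$ is the matrix of $\sigma$ on $\mathcal M$, the vector $\mathsf b$ is rational, and $T(\mu+1)/T(\mu)$ is rational.

### B. Duality

A symmetry $D\leftrightarrow4-D$ was observed at four loops in [5], and related bilinear identities appear in [7]. We derive the form we need from the usual residue pairing on middle cohomology, which is used for $\mu=0$ in [10].

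Let a bar denote $\mu\to-\mu$, and let $\langle\,,\rangle$ be the nondegenerate $SL_2$-invariant pairing of binary forms of degree $n$. The formula

$$(x^{N\mu}p,\;x^{N\mu}p')=\langle p,\bar p'\rangle$$

defines a perfect pairing on $E$ with values in $\mathbb K[x^{\pm2}]$, compatible with $\theta$. Since $\sigma^{-1}u=-(\mu u+v)/x$, the bar exchanges the substitutions $\sigma$ and $\sigma^{-1}$. Therefore $(\sigma e,\sigma^{-1}e')=(-1)^n\sigma(e,e')$.

Write $\mathrm{CT}$ for the constant term in $x$. By (9), $(\varepsilon_1,\varepsilon_b)$ is zero for $b\ne1$, and so it is a nonzero constant for $b=1$. Thus $E_0$ is the kernel of $\mathrm{CT}(\varepsilon_1,\cdot)$.

Over $\mathbb K((1/x))$ the module splits into rank-one pieces, on which $\theta$ acts as $x\partial_x+(2b-n)x+N\mu-n/2$. These operators are bijective. So each $e\in E_0$ has a unique formal primitive $\hat e_\infty$ at infinity, necessarily even in $x$. It also has a formal primitive $\hat e_0$ at zero, unique up to $\mathbb K\varepsilon_1$. Set

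$$[e,e']=\mathrm{CT}(\hat e_\infty-\hat e_0,\;e').$$

The two-sided series $\hat e_\infty-\hat e_0$ is killed by $\theta$, and it is unchanged when an element of $\theta E$ is added to $e$. Hence the bracket is well defined on $\mathcal M$, and

$$[\sigma e,\sigma^{-1}e']=(-1)^n\,\sigma[e,e'].\tag{12}$$

The bracket is nondegenerate. Indeed, if $[e,\cdot]$ vanishes on $E_0$, then on $E$ it is a multiple of $\mathrm{CT}(\varepsilon_1,\cdot)$. Then $\hat e_\infty=\hat e_0+\kappa\varepsilon_1$ for some $\kappa\in\mathbb K$. This series terminates in both directions, so $e\in\theta E$.

### C. Irreducibility

Put

$$\lambda_1=\frac{L^L}{n^N},\qquad\lambda_a=\frac{(a-1)^{a-1}(L-a)^{L-a}}{d_a^{\,N}}\quad(2\le a\le r).\tag{13}$$

Appendix B shows that these numbers are distinct. Appendix A establishes two further facts.

First, as $\mu\to+\infty$,

$$\frac{W_{0a}(\mu+1)}{(2\mu)^NW_{0a}(\mu)}\to\lambda_a,\qquad\frac{W_{ja}}{\mu^{2j}W_{0a}}\to\zeta_a^{\,j},\tag{14}$$

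with distinct $\zeta_1,\dots,\zeta_r$.

Second, for a fixed large $\mu_*$ and all $\mu\ge\mu_*$,

$$W_{ja}=\gamma_a(\mu)\,q_{ja}(\mu)\int_{\Omega_a}\varphi_a^{\,\mu-\mu_*}\,\omega_{ja}.\tag{15}$$

Here $\gamma_a>0$, the $q_{ja}$ are polynomials, and the $\omega_{ja}$ are integrable real-analytic densities. The function $\varphi_a:\Omega_a\to(0,\max\varphi_a]$ is real-analytic and proper, and its only critical point is its maximum.

Fix an even $h>0$, and call a subspace of $\mathcal M$ *stable* if $\sigma^h$ preserves it. We prove in three steps that only $0$ and $\mathcal M$ are stable.

**Step 1. Every stable subspace $\mathcal M'$ has a stable complement.**

Let $\mathcal O\subset\mathbb K$ be the ring of functions regular at infinity, and let $\Lambda=\bigoplus_{j<r}\mathcal O\,\mu^{-2j}e_j$. By (11) and (14), the matrix of $(2\mu)^{-Nh}\sigma^h$ in this basis tends to $Z\operatorname{diag}(\lambda_a^h)Z^{-1}$, where $Z=[\zeta_a^{\,j}]$ is an invertible Vandermonde matrix.

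This operator therefore preserves $\Lambda$, and it acts on $\Lambda/\mu^{-1}\Lambda$ with distinct eigenvalues. With the induced lattices, $\mathcal M'$ and $\mathcal M/\mathcal M'$ inherit disjoint sets of these eigenvalues.

By (12), the subspace $\mathcal M''=\{e':[\mathcal M',e']=0\}$ is stable, and its dimension is complementary to that of $\mathcal M'$. Suppose $\mathcal M'\cap\mathcal M''\ne0$. The bracket then pairs $\mathcal M/\mathcal M'$ with this intersection through a nonzero rational matrix $Q$. Let $B$ and $B'$ be the matrices of $\sigma^h$ on these two spaces, in bases of the induced lattices. Eq. (12) gives

$$B(\mu)\,Q(\mu)=Q(\mu+h)\,B'(-\mu-h)^{\mathsf T}.$$

The leading coefficient of $Q$ at infinity thus intertwines the two limiting matrices, so they share an eigenvalue. But the eigenvalues of the intersection are among those of $\mathcal M'$, a contradiction. Hence $\mathcal M=\mathcal M'\oplus\mathcal M''$.

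**Step 2. Every proper stable subspace is annihilated by some $g_a$.**

Let $e$ be a combination of $e_0,\dots,e_{r-1}$ with polynomial coefficients. In (15) put $\xi=\varphi_a^h$ and $\mu=\mu_*+h\nu$. Push the densities forward to the $\xi$ axis, and replace each factor $\nu$ by the operator $-\partial_\xi\,\xi$. For large $\nu$ this gives

$$\langle e|g_a\rangle=\gamma_a(\mu)\int\xi^\nu\rho(\xi)\,d\xi,$$

where $\rho$ is a distribution supported in $[0,\xi_{\max}]$. It is real-analytic on $(0,\xi_{\max})$, because over that interval $\varphi_a^h$ is a proper analytic submersion.

Suppose that the integer moments of $\rho$ have an exponential growth rate smaller than $\xi_{\max}$. They are the Laurent coefficients at infinity of the Cauchy transform of $\rho$. That transform is then holomorphic outside a smaller disc, so its jump $\rho$ vanishes near $\xi_{\max}$. By analyticity $\rho$ is supported at $0$, and then $\langle e|g_a\rangle\equiv0$. Together with (14), this shows that either $\langle e|g_a\rangle\equiv0$ or

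$$\limsup_{\mu\in\mu_*+h\mathbb N}\left|\frac{\langle e|g_a\rangle}{2^{N\mu}\Gamma(\mu)^N}\right|^{1/\mu}=\lambda_a.$$

Now restrict $g_1,\dots,g_r$ to a stable subspace of dimension $d$. The restrictions solve a difference system of rank $d$. If none of them is zero, they have distinct growth rates and are linearly independent as sequences. This forces $d=r$.

**Step 3. The residues.**

Let $\mu_k=-k-1/L$, with $k$ a positive integer. At this point the denominator (2) can vanish only for $b=n$. The coefficient of $I_\mu^n$ in $g_a$ is

$$\kappa_1=(1-1/n)(-c)^L,\qquad\kappa_a=(-c)^{n-a}\quad(a\ge2),$$

which is never zero. So $W$ has at most a simple pole at $\mu_k$, with

$$\operatorname*{Res}_{\mu=\mu_k}W_{ja}=\varrho_{k,j}\;\kappa_a(\mu_k),\tag{16}$$

where the vector $\varrho_k$ does not depend on $a$.

In (8) the factor $\Gamma(1+L\mu)$ has a simple pole at $\mu_k$. All other factors are finite and nonzero there, because $i\mu_k\notin\mathbb Z$ for $1\le i\le L-1$. Thus $\det W$ has a simple pole at $\mu_k$, and $\varrho_k\ne0$.

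If a nonzero proper stable subspace existed, Step 1 would write $\mathcal M$ as the sum of two such subspaces. By Step 2, each is annihilated by some $g_a$. Taking residues in these identities shows that the coordinate vectors of a basis of each summand annihilate $\varrho_k$ for all large $k$. Together these vectors form a rational matrix that is invertible at $\mu_k$ for large $k$. Then $\varrho_k=0$, a contradiction.

Therefore $\mathcal M$ is irreducible under $\sigma^h$ for every even $h$.

## V. Independence of the results

We use the following facts about linear difference systems over $\mathbb K$ [15, Chap. 1 and Prop. 4.1].

- A fundamental matrix of sequences, together with its inverse, generates a Picard–Vessiot ring. Its elements fixed by the Galois group are the rational functions.
- After the step is replaced by a suitable multiple, the group is replaced by its identity component and the ring is a domain.
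- Invariant subspaces of the solution space correspond to stable subspaces of the module.
- If the group is $G$, a rational change of basis puts the matrix of the system in $G(\mathbb K)$.

### A. The Galois group

Choose an even $h$ for which the Galois group $G$ of $(\mathcal M,\sigma^h)$ is connected. By Sec. IV it acts irreducibly, so it is reductive. Let $\widetilde W$ be $W$ after a change of basis as in the last fact. For a multiple $J$ of $h$,

$$\Pi(\mu)=\widetilde W(\mu-J)\,\widetilde W(\mu+J)^{-1}\in G(\mathbb K).$$

Take $J$ large, and expand in $t=\mu+1/L$. The second factor is holomorphic and invertible at $t=0$, by (2) and (8). The first has a simple pole with a residue of rank one, by (16), and its determinant has a simple pole. The elementary divisors of $\Pi$ over $\mathbb C[[t]]$ are therefore $t^{-1},1,\dots,1$.

The Cartan decomposition [16] writes every element of $G(\mathbb C((t)))$ as $k_1\chi(t)k_2$, with $k_1,k_2\in G(\mathbb C[[t]])$ and $\chi$ a one-parameter subgroup of $G$. For $\Pi$, the weights of $\chi$ must be $-1,0,\dots,0$. So the Lie algebra $\mathfrak g$ contains a projector of rank one, onto a line $\mathbb Cw$ with kernel $H$.

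We conclude by a standard argument (compare Kostant's theorem in [17, Chap. 1]). The projector grades $\mathfrak g$ into a block-diagonal part and two pieces

$$\mathfrak g_-\subset\operatorname{Hom}(\mathbb Cw,H),\qquad\mathfrak g_+\subset\operatorname{Hom}(H,\mathbb Cw).$$

The subspace $\mathbb Cw+\mathfrak g_-w$ is invariant, so the first inclusion is an equality. The dual argument gives equality in the second. These pieces and the projector generate $\mathfrak{gl}_r$, and hence

$$G=GL_r(\mathbb C).\tag{17}$$

### B. Algebraic relations

Let $L\ge4$, so that $r\ge2$. Suppose that $\Phi(V_0,\dots,V_{r-1})=0$ for a nonzero polynomial $\Phi$ over $\mathcal F$. After clearing denominators, its coefficients are polynomials in solutions of finitely many triangular systems.

Form the direct sum of those systems and of the system (11) for $(V,T)$. Choose a common even step $h$ for which its Galois group $\mathcal G$ is connected. Restrict all functions to a real progression $\mu_0+h\mathbb N$ that avoids their poles and the zeros of $T$, of $\det W$ and of the nonzero coefficients of $\Phi$. Only countably many $\mu_0$ are excluded. We obtain a nontrivial relation in the Picard–Vessiot ring.

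Let $\mathcal G'$ be the last term of the derived series of $\mathcal G$. Triangular systems have solvable groups, so $\mathcal G'$ fixes $T$ and the coefficients of $\Phi$. By (17), it acts on the affine space $V+W\mathbb C^r$ with linear part $SL_r$.

The translations in this action form either $\mathbb C^r$ or the trivial group. In the first case the action is transitive. In the second, $SL_r$ has a unique fixed point and is transitive on its complement. So the orbit of $V$ is dense unless $V$ is fixed.

If $V$ were fixed, the line $\mathbb C\,(V,T)$ would be the whole fixed space of $\mathcal G'$ among the solutions of the system for $(V,T)$. Since $\mathcal G'$ is normal, $\mathcal G$ would preserve this line, and $V_0/T$ would be a rational function on the progression. But Appendix A gives

$$\lim_{\mu\to+\infty}(V_0/T)^{1/\mu}=\lambda_1=\frac{L+1}{(1+1/L)^L}>1,\tag{18}$$

which is impossible for a rational function.

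Thus $\Phi(V+Wz)=0$ for a dense set of $z\in\mathbb C^r$, and so identically in $z$. Since $W$ is invertible, $\Phi=0$, a contradiction.

Now apply the same construction to a polynomial over $\mathcal F$ that vanishes on $r^2-1$ of the entries of $W$. It vanishes at $Wg$ for all $g\in SL_r(\mathbb C)$, and hence on the hypersurface $\det X=\det W$. This hypersurface projects dominantly onto any $r^2-1$ coordinates, so the polynomial is zero. The ideal of relations among all $r^2$ entries is therefore prime of height at most one. It contains the irreducible relation (8), which consequently generates it.

Finally, $A_1\in\mathcal F$, and for $L=2,3$ we have $r=1$, so the system (11) for $(V,T)$ is triangular. The prefactor in (1) lies in $\mathcal F$. We have proved the main result.

**Theorem 2.** *For every $L\ge2$, the homogeneous dimensional recurrence of $A_L(m^2)$ has Galois group $GL_{\lfloor L/2\rfloor}(\mathbb C)$. For $L\le3$ the integral belongs to $\mathcal F$. For every $L\ge4$:*

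1. *The master integrals $V_0,\dots,V_{\lfloor L/2\rfloor-1}$ are algebraically independent over $\mathcal F$. In particular, $A_L(m^2)$ is transcendental over $\mathcal F$.*
2. *Eq. (8) generates all polynomial relations over $\mathcal F$ among the entries of $W$.*

## VI. Conclusions

The closed evaluation of $A(m^2)$ extends to the equal-mass watermelon through three loops, once nested sums are allowed. From four loops on it is impossible, both for the integral and for every nonconstant polynomial in its master integrals. In particular, the triangular form of the method of [3] cannot evaluate them, whatever basis or step in $D$ is chosen. What extends to all loop orders is the determinant (8), whose value at $D=2$ is the Broadhurst–Mellit formula.

Theorem 2 concerns functions of $D$. It makes no claim about the transcendence of individual Laurent coefficients, and it does not exclude representations by special functions outside $\mathcal F$, such as the series of [5].

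## Appendix A. Changes of variable

We prove (14), (15) and (18). The integral representations of $I_\mu$ and $K_\mu$ used below are in [18].

**The columns $a\ge2$.** Insert

$$I_\mu=\frac{(x/2)^\mu}{\sqrt\pi\,\Gamma(\mu+\frac12)}\int_{-1}^1(1-t^2)^{\mu-\frac12}e^{-xt}dt,\qquad K_\mu=\frac{\sqrt\pi\,(x/2)^\mu}{\Gamma(\mu+\frac12)}\int_1^\infty(t^2-1)^{\mu-\frac12}e^{-xt}dt,$$

and integrate over $x$. With $\Omega_a=(-1,1)^a\times(1,\infty)^{n-a}$ and $S=\sum t_i>d_a$, the result is

$$W_{ja}=\frac{\pi^{d_a/2}\,\Gamma(2+2j+2L\mu)}{2^{n\mu}\,\Gamma(\mu+\frac12)^n}\int_{\Omega_a}\varphi_a^{\,\mu-\frac12}\frac{d^nt}{S^{L+2+2j}},\qquad\varphi_a=\frac{\prod_i|t_i^2-1|}{S^{2L}}.\tag{A1}$$

The function $\varphi_a$ vanishes on the boundary and is $O(S^{2-2a})$ at infinity, so it is proper. The density is integrable because $n-a<L+2$.

The critical equations are $t_i/(t_i^2-1)=L/S$. All the $t_i$ thus solve one quadratic equation whose roots have product $-1$. So the last $n-a$ coordinates equal some $t>1$, and the first $a$ equal $-1/t$. Substitution gives $t^2=(L-a)/(a-1)$. At this unique critical point,

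$$\varphi_a=L^{-2L}\lambda_a,\qquad(2L/S)^2=N^2/d_a^2-1=:\zeta_a.$$

**The column $a=1$.** For $L$ of the factors use

$$x^\mu K_\mu=2^{\mu-1}\int_0^\infty\alpha^{\mu-1}e^{-\alpha-x^2/4\alpha}\,d\alpha,$$

and put $q=\sum_{i\le L}1/(4\alpha_i)$. For the remaining factor $f$,

$$\int_0^\infty x^{1-\mu}f(x)\,e^{-qx^2}dx=\frac{2^{1-\mu}}{\Gamma(\mu)}\int(1+4q\alpha_n)^{\mu-1}e^{-\alpha_n}\,d\alpha_n.\tag{A2}$$

For $f=I_\mu$ the range is $-1/(4q)<\alpha_n<0$, as one sees by expanding $I_\mu$ and $e^{-\alpha_n}$ in series. For $f=K_\mu/c$ the range is $\alpha_n>0$. This follows for $0<\mu<1$ from the preceding formula for $K_\mu$, and the resulting representation of the moments continues analytically to $\mu>0$.

A factor $x^{2j}$ is produced by $(-\partial_q)^j$. Moreover,

$$\alpha_1\cdots\alpha_L\,(1+4q\alpha_n)=U:=\sum_{i=1}^n\prod_{k\ne i}\alpha_k.$$

The polynomial $U$ is the determinant of the quadratic form $\sum\alpha_ik_i^2$ on the hyperplane $\sum k_i=0$. Up to a set of measure zero, this form is positive definite on the union of $n+1$ regions. One is the positive orthant. In each of the other $n$, exactly one $\alpha_i$ is negative and $U>0$.

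By (A2) and symmetry, the combination $ng_1=K_\mu^n/c+nI_\mu K_\mu^L$ corresponds to exactly this union. Let $\Omega_1$ be its section $\sum\alpha_i=1$. The radial integration gives

$$W_{j1}=\frac{2^{N(\mu-1)}(-4)^j\,\Gamma(L\mu+1+j)}{n\,\Gamma(\mu-j)}\int_{\Omega_1}U^{\mu-1-j}(\alpha_1\cdots\alpha_n)^j\,d^L\alpha.\tag{A3}$$

The set $\Omega_1$ is convex, and it is bounded because the trace of the form is fixed on it. The function $\varphi_1=U$ vanishes on its boundary. Since $\log\det$ is strictly concave on positive definite forms, the only critical point is the symmetric point $\alpha_i=1/n$. There

$$U=n^{-N},\qquad-4L\,\alpha_1\cdots\alpha_n/U=N^2/n^2-1=:\zeta_1.$$

**The limits.** Eqs. (A1) and (A3) have the form (15). As $\mu\to+\infty$, the normalized positive measures with $j=0$ concentrate at the unique maximum of $\varphi_a$. Evaluating the remaining factors at that point and using $\Gamma(z+1)=z\Gamma(z)$ gives (14). The $\zeta_a$ are distinct because $n,d_2,\dots,d_r$ are distinct positive numbers.

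Finally, $V_0/(nc)$ is given by (A3) with $j=0$ and with $\Omega_1$ replaced by the positive simplex. That simplex contains the maximum of $U$. Comparison with $T/c$ in (3) gives (18).

## Appendix B. The numbers $\lambda_a$ are distinct

For $a\ge2$, let $(y,z)$ be the pair of coprime positive integers proportional to $(a-1,L-a)$, and put $\delta=z-y$. This pair determines $a$, and

$$\lambda_a^{1/N}=(y^yz^z)^{1/(y+z)}/\delta.$$

In lowest terms $\lambda_a$ has denominator $\delta^N$, while $\lambda_1$ has denominator $n^N$. Since $\delta<n$, we have $\lambda_a\ne\lambda_1$.

Suppose that two different pairs $(y,z)$ and $(y',z')$ give the same value. They then have the same $\delta$, and we may assume $y<y'$ and $z<z'$. Write $(y+z)/(y'+z')=i/w$ in lowest terms, so that $w\ge2$. Then

$$(y^yz^z)^w=(y'^{\,y'}z'^{\,z'})^i.$$

A prime $p$ dividing $X'\in\{y',z'\}$ divides exactly one $X\in\{y,z\}$, and the $p$-adic valuations satisfy $wX\,v_p(X)=iX'\,v_p(X')$. Now $w$ is coprime to $iX'$, and $i$ is coprime to $wX$. Hence $k=v_p(X)/i$ and $k'=v_p(X')/w$ are positive integers, and $kX=k'X'$. In particular $y'$ and $z'$ are both $w$th powers greater than 1, so $z'=9$ or $z'\ge16$.

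Choose primes $p\mid z'$ and $q\mid y'$. They give relations

$$kX=k'z',\qquad lY=l'y',\qquad X,Y\in\{y,z\}.$$

Write $Y=X+\epsilon\delta$ with $\epsilon\in\{0,\pm1\}$. Modulo $z'$ we have $kX\equiv0$ and $\delta\equiv-y'$, so $kl'y'\equiv-\epsilon\,kly'$. Thus $z'$ divides $k(l'+\epsilon l)$. This integer is nonzero, since $\epsilon=-1$ and $l=l'$ would give $y=Y=y'$. As $p\ne q$, it follows that

$$z'\le k(l+l')\le\tfrac32\,\log_2z'\,\log_3z'.$$

This is false for $z'\ge16$. For $z'=9$ we have $k=l'=1$ and $l\le3$, so the first inequality already fails. The $\lambda_a$ are therefore distinct.
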